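\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\rme}{\mathrm e}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of chemical distance bounds for planar Gaussian free fields and critical random walk loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Li proved that level sets of the planar discrete Gaussian free field, and clusters of the critical random walk loop soup, cross a macroscopic annulus in $N^{1+o(1)}$ steps with positive probability. We give a short proof of both theorems, with the smaller length $N\sqrt{\log N}$. The argument takes place on the lattice. It combines an average of equilibrium measures along a breadth-first search, a site percolation with independent random thresholds, and one application of the FKG inequality.
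\end{abstract}

\section{Introduction}

For an integer $N\geq 1$ put $V_N=\{1-\lceil N/2\rceil,\ldots,\lfloor N/2\rfloor\}^2$, and let $\partial V_N$ consist of the vertices of $V_N$ with a neighbor outside $V_N$. For real $x\geq1$, $V_x$ means $V_{\lfloor x\rfloor}$. Let $Q$ be the matrix indexed by $U=V_N\setminus\partial V_N$ with entries $4$ on the diagonal, $-1$ for pairs of neighbors, and $0$ elsewhere. Its inverse $G$ is one quarter of the Green's function of simple random walk killed on $\partial V_N$. The Gaussian free field (GFF) is the centered Gaussian vector $(\eta_x)_{x\in U}$ with covariance $G$, extended by $0$ to $\partial V_N$. We write $D_{N,\lambda}$ for the chemical (that is, graph) distance in the subgraph induced by $\{x\in V_N:\eta_x\leq\lambda\}$. Sets which are not connected to each other are at infinite distance.

\begin{theorem}\label{thm-gff}
For any $0<\alpha<\beta<1$ there exist $c>0$ and $N_0$ such that
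$$\P\big(D_{N,\lambda}(\partial V_{\alpha N},\partial V_{\beta N})>N\sqrt{\log N}\big)\leq 2\rme^{-c\lambda^2}\quad\mbox{for all }\lambda\geq0\mbox{ and }N\geq N_0\,.$$
\end{theorem}

The second model is the random walk loop soup \cite{LT07,LeJan11}. Take the continuous-time walk which jumps to each neighbor at rate $1$ and is killed on $\partial V_N$, with transition kernel $\mathsf p_t$ and bridge laws $\mathsf P^t_{x,y}$. The critical loop soup $\mathcal L_{1/2,N}$ is the Poisson process of loops with intensity
$$\frac12\sum_{x\in U}\int_0^\infty \mathsf P^t_{x,x}(\cdot)\,\mathsf p_t(x,x)\,\frac{dt}{t}\,.$$
We also regard $\mathcal L_{1/2,N}$ as the graph on $V_N$ formed by the edges that some loop traverses, and we write $D_{\mathcal L_{1/2,N}}$ for its graph distance.

\begin{theorem}\label{thm-soup}
For any $0<\alpha<\beta<1$ there exist $c>0$ and $N_0$ such that
$$\P\big(D_{\mathcal L_{1/2,N}}(\partial V_{\alpha N},\partial V_{\beta N})\leq N\sqrt{\log N}\big)\geq c\quad\mbox{for all }N\geq N_0\,.$$
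\end{theorem}

\begin{remark}
These statements contain the two main results of Ding and Li \cite[Theorems 1 and 2]{DL18}. There the length is $N\rme^{(\log N)^\chi}$ with $\chi>1/2$, which exceeds $N\sqrt{\log N}$; the first probability is bounded by $c^{-1}(\rme^{-c\lambda^2}+N^{-20})$; and all $N$ are allowed. The values $N<N_0$ are covered by decreasing $c$. Indeed, the first bound is then trivial once $c\leq N_0^{-20}$. For the loop soup, whenever the two boundaries are defined, they either meet or are joined by a horizontal segment in $U$, and such a segment is covered by a loop with positive probability.
\end{remark}

\subsection{Background and related works}

The proofs in \cite{DL18} rest on Makarov's theorem on the dimension of planar harmonic measure. The loop soup is by far the harder case. There Ding and Li pass to a metric graph with doubled edges, discretize it, and explore its positive and negative clusters together. They then show that a conditioned harmonic average is bounded with high probability. Its mean is controlled by entropic repulsion, and its variance by the Brascamp--Lieb inequality, the Beurling estimate and Makarov's theorem again.

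Ding and Wirth \cite{DW20} were the first to dispense with Makarov's theorem for level sets. By analyzing a continuous exploration martingale on the metric graph they obtained the length $O(N(\log N)^{1/4})$, with high probability given a crossing of a slightly larger annulus. Bi, Gao and Li \cite{BGL26} recently sketched the corresponding conditional statement for the discrete GFF. In length and in conditioning these results are finer than Theorem~\ref{thm-gff}, and we do not recover them. They do not treat the random walk loop soup, whose clusters are smaller than the sign clusters on the metric graph. For that model we know of no proof other than the one in \cite{DL18}, and the polylogarithmic factor in Theorem~\ref{thm-soup} appears to be new.

Our proof uses no metric graph and no continuous-time martingale. It also avoids the theorems of Makarov, Beurling and Brascamp--Lieb.

\subsection{Discussion of the main proof ingredients}\label{sec-ingredients}

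We describe the three ingredients and their origins. Under each heading we also state the one external result that it requires.

\medskip
\noindent{\bf Averaged equilibrium measures.} As in \cite{DL18}, we explore the open vertices in order of their distance from the inner box and follow a harmonic average of the field. We take this average against the equilibrium measure, so that variances are capacities; see \cite{LW18,DPR22,GP26} for martingales of this kind. The idea that the variance accumulated by the exploration can replace Makarov's theorem is due to \cite{DW20}. Here it reduces to the matrix inequality $Q\leq 8\,\mathrm{Id}$. Instead of stopping the exploration at a well-chosen time, we average over all times. The outcome is one inequality, Proposition~\ref{prop-key}, which serves for both theorems.

The only random walk estimate we quote is the following consequence of \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL10}: for large $N$ and some $C=C(\beta)$,
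\begin{equation}\label{eq-green}
\Big|G(x,y)-\frac1{2\pi}\log\frac{N}{1+|x-y|}\Big|\leq C\quad\mbox{for all }x,y\in V_{\beta N}\,.
\end{equation}

\medskip
\noindent{\bf Isomorphism theory.} We start from the same description of the loop soup as \cite{DL18}. The occupation field of $\mathcal L_{1/2,N}$ has the law of $\eta^2/2$ \cite{LeJan11}. Let $n_{xy}$ be the total number of jumps across the unoriented edge $xy$ of $U$. Given that the occupation field equals $\eta^2/2$, these numbers form a random current \cite{Werner16,LW16}: their law is proportional to
\begin{equation}\label{eq-current}
\prod_{xy}\frac{|\eta_x\eta_y|^{n_{xy}}}{n_{xy}!}\cdot\1\Big\{\sum_{y\sim x}n_{xy}\mbox{ is even for every }x\Big\}\,.
\end{equation}
We deduce that the soup dominates the site percolation $\{x:\eta_x\geq\xi_x\}$, where the thresholds $\xi_x$ are i.i.d.\ with Gaussian tails. This takes the place of the doubled metric graph.

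\medskip
\noindent{\bf Entropic repulsion.} With random thresholds, the field at a closed vertex may be large. We show that its mean, given the set of open vertices, is bounded above. The method is to compare with a field lifted along a logarithmic profile. It goes back to Dunlop, Magnen, Rivasseau and Roche \cite{DMRR92} and is also used in \cite{DL18}. What changes is that the mean now suffices. We first raise the field by a large constant, which by a standard change of measure (see, e.g., \cite{Sznitman15}) costs a constant in probability. After that no concentration estimate is needed.

We use the FKG inequality in the following form \cite{Preston74,KR80}. Suppose that a probability density $\rho$ on $\mathbb R^n$ satisfies
\begin{equation}\label{eq-lattice}
\rho(u\vee v)\rho(u\wedge v)\geq\rho(u)\rho(v)\quad\mbox{for all }u,v\in\mathbb R^n\,.
\end{equation}
Then a nondecreasing function and a nonincreasing function, both square integrable, have nonpositive covariance under $\rho$.

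\subsection{Open problems}

The following loop soup versions of questions in \cite{DL18} are not settled by our argument.

\begin{question}
Does Theorem~\ref{thm-soup} hold with length $O(N(\log N)^{1/4})$, or even $O(N)$?
\end{question}

\begin{question}
Given that $\mathcal L_{1/2,N}$ crosses the annulus, does it contain a crossing of length $N^{1+o(1)}$ with high probability?
\end{question}

\section{Percolation for Gaussian free fields}\label{sec-gff}

In this section we prove the main inequality and deduce Theorem~\ref{thm-gff}. From now on $A=V_{\alpha N}$, $B=V_{\beta N}$ and $N\geq N_0$, where $N_0$ is at least so large that $\emptyset\neq A\subseteq B\setminus\partial B$ and $B\subseteq U$. The constants $c,C,N_0\in(0,\infty)$ depend only on $\alpha$ and $\beta$, and may change from line to line. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\mathbb R^U$, and $t^+=\max\{t,0\}$.

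\subsection{Equilibrium measures}

We collect some standard facts, with their proofs. For $f\in\mathbb R^U$, extended by $0$ off $U$,
\begin{equation}\label{eq-energy}
\langle f,Qf\rangle=\sum_{\text{edges }xy}(f(x)-f(y))^2\leq 8\|f\|^2\,.
\end{equation}
For $A\subseteq I\subseteq B$, let $h_I(x)$ be the probability that simple random walk from $x$ visits $I$ before $\partial V_N$. The \emph{equilibrium measure} of $I$ is $e_I=Qh_I$. It vanishes off $I$, and at $x\in I$ it equals $\sum_{y\sim x}(1-h_I(y))\geq0$. In particular,
\begin{equation}\label{eq-interior}
e_I(x)=0\quad\mbox{if all four neighbors of $x$ lie in $I$.}
\end{equation}
Put $\capa(I)=\sum_xe_I(x)=\langle h_I,Qh_I\rangle$ and $X_I=\langle e_I,\eta\rangle$. Since $Ge_I=h_I$, we have
\begin{equation}\label{eq-cov}
\E (X_I\eta_x)=h_I(x)\quad\mbox{and}\quad\var X_I=\capa(I)\,.
\end{equation}

\begin{lemma}\label{lem-cap}
Let $A\subseteq I\subseteq J\subseteq B$. Then $X_J-X_I$ is independent of $(\eta_x)_{x\in I}$, and
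\begin{equation}\label{eq-increment}
\|e_J-e_I\|^2\leq 8\,(\capa(J)-\capa(I))\,.
\end{equation}
Furthermore, $c\leq\capa(I)\leq C$.
\end{lemma}

\begin{proof}
Both $h_I$ and $h_J$ equal $1$ on $I$, so the independence follows from \eqref{eq-cov}. Consequently
$$\capa(J)-\capa(I)=\var(X_J-X_I)=\langle e_J-e_I,G(e_J-e_I)\rangle\,.$$
By \eqref{eq-energy} all eigenvalues of $G$ are at least $1/8$, which gives \eqref{eq-increment}.

In particular $\capa(A)\leq\capa(I)\leq\capa(B)$. There are $\lfloor\alpha N\rfloor$ disjoint horizontal segments of length at most $N$ from $A$ to $\partial V_N$. By Cauchy--Schwarz each contributes at least $1/N$ to the energy \eqref{eq-energy} of $h_A$, so $\capa(A)\geq c$. Finally, $h_B$ is harmonic on $U\setminus B$, so it minimizes the energy among functions equal to $1$ on $B$ and $0$ off $U$. A linear cutoff with increments at most $C/N$ then shows that $\capa(B)\leq C$.
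\end{proof}

\subsection{Proof of Theorem~\ref{thm-gff}}\label{sec-key}

We work in a setting that covers both theorems. Let $\xi=(\xi_x)_{x\in B}$ be any random vector independent of $\eta$. For $\lambda\geq0$ define
$$\varphi=\eta+\lambda\quad\mbox{and}\quad\cO=\{x\in B:\varphi_x\geq\xi_x\}\,.$$
Vertices of $\cO$ are called \emph{open}, and the other vertices of $B$ \emph{closed}. Let $\cE$ be the event that no open path of length at most $N\sqrt{\log N}$ joins $A$ (equivalently, $\partial A$) to $\partial B$.

\begin{prop}\label{prop-key}
There exist a nonnegative measure $\nu$ on $B$, which is a function of $\cO$ and has total mass at most $C$, and a random variable $Y\geq0$ with $\E\rme^{cY^2}\leq2$, such that
\begin{equation}\label{eq-key}
c\lambda\leq Y+\sum_{y\in B\setminus\cO}\nu(y)\,\varphi_y^+\quad\mbox{on the event }\cE\,.
\end{equation}
The constants depend neither on $\lambda$ nor on the law of $\xi$.
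\end{prop}

\begin{proof}
Explore from $A$ by setting
$$I_0=A\,,\qquad I_{k+1}=I_k\cup\{y\in B: y\mbox{ has a neighbor in }I_k\cap\cO\}\,.$$
With $L=\lceil N\sqrt{\log N}\rceil$, define
$$\nu=\frac1L\sum_{k=0}^{L-1}e_{I_k}\,.$$
This measure is a function of $\cO$, and $c\leq\nu(B)\leq C$ by Lemma~\ref{lem-cap}.

\medskip
\noindent{\bf Step 1: on $\cE$, the measure $\nu$ is small on open vertices.} By induction, each open vertex of $I_k$ is joined to $A$ by an open path of length at most $k$. Suppose that $\cE$ occurs, and let $x$ be an open vertex that first appears in $I_k$, where $k<L$. Then $x\notin\partial B$, so all four neighbors of $x$ belong to $I_{k+1}$. By \eqref{eq-interior}, $e_{I_j}(x)=0$ for $j>k$. The same holds for $j<k$, since then $x\notin I_j$. Hence $L\nu(x)=e_{I_k}(x)-e_{I_{k+1}}(x)$. Squaring, summing over $x$ and using \eqref{eq-increment}, we get
\begin{equation}\label{eq-l2}
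L^2\sum_{x\in\cO}\nu(x)^2\leq\sum_{k=0}^{L-1}\|e_{I_{k+1}}-e_{I_k}\|^2\leq 8\capa(B)\quad\mbox{on }\cE\,.
\end{equation}

\medskip
\noindent{\bf Step 2: the sum $\langle\nu,\eta\rangle$ has Gaussian tails.} Fix $k$ and $A\subseteq I\subseteq B$. The event $\{I_k=I\}$ is determined by $\cO\cap I$, because on this event the first $k$ steps inspect only vertices of $I$. Thus this event and $X_I$ are both functions of $(\eta_x,\xi_x)_{x\in I}$. By Lemma~\ref{lem-cap}, the centered variable $X_B-X_I$ is independent of these. For any convex $\Phi\geq0$, Jensen's inequality therefore gives
$$\E\big(\Phi(X_I)\1_{\{I_k=I\}}\big)\leq\E\big(\Phi(X_B)\1_{\{I_k=I\}}\big)\,.$$
Summing over $I$ and using convexity once more, we obtain
$$\E\,\Phi(\langle\nu,\eta\rangle)\leq\frac1L\sum_{k=0}^{L-1}\E\,\Phi(X_{I_k})\leq\E\,\Phi(X_B)\,.$$
Since $X_B$ is a centered Gaussian of variance at most $C$, it follows that $\E\rme^{c\langle\nu,\eta\rangle^2}\leq2$.

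\medskip
\noindent{\bf Step 3: Cauchy--Schwarz.} Let $R=L^{-1}(\sum_{x\in B}\eta_x^2)^{1/2}$. Then $R^2$ is at most the average over $x\in B$ of $\eta_x^2/\log N$, and $\var\eta_x\leq C\log N$ by \eqref{eq-green}. So $\E\rme^{cR^2}\leq2$ by Jensen's inequality. Together with Step 2, this shows that
$$Y=|\langle\nu,\eta\rangle|+\sqrt{8\capa(B)}\,R$$
satisfies $\E\rme^{cY^2}\leq2$, for a smaller $c$. On $\cE$, the bound \eqref{eq-l2} yields
$$\sum_{x\in\cO}\nu(x)\varphi_x\leq\frac{\sqrt{8\capa(B)}}{L}\Big(\sum_{x\in B}\varphi_x^2\Big)^{1/2}\leq\sqrt{8\capa(B)}\,\Big(R+\frac{\lambda}{\sqrt{\log N}}\Big)\,,$$
and therefore
$$\lambda\,\nu(B)=\langle\nu,\varphi\rangle-\langle\nu,\eta\rangle\leq Y+\frac{C\lambda}{\sqrt{\log N}}+\sum_{y\in B\setminus\cO}\nu(y)\,\varphi_y^+\,.$$
Since $\nu(B)\geq c$, the middle term can be absorbed into the left side once $N_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gff}]
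Take $\xi=0$. Closed vertices then have $\varphi_y<0$, so the sum in \eqref{eq-key} vanishes. Hence $\P(\cE)\leq\P(Y\geq c\lambda)\leq2\rme^{-c^3\lambda^2}$. By symmetry, $\cO=\{x\in B:-\eta_x\leq\lambda\}$ has the same law as $\{x\in B:\eta_x\leq\lambda\}$, and the theorem follows.
\end{proof}

\section{Percolation of the random walk loop soup}\label{sec-soup}

To prove Theorem~\ref{thm-soup} we keep the setting of Section~\ref{sec-key}, and take the $\xi_x$ to be i.i.d.\ with distribution function
$$p(t)=r(t)^4\,,\qquad\mbox{where}\quad r(t)=1-\frac1{\cosh((t^+)^2)}\,.$$
Given $\varphi$, the vertices $x\in B$ are thus open independently, with probabilities $p(\varphi_x)$. The function $q=1-p$ is positive and nonincreasing, and
\begin{equation}\label{eq-q}
q(t)\leq8\rme^{-(t^+)^2}\leq11\rme^{-t}\quad\mbox{for all }t\in\mathbb R\,.
\end{equation}
We write $\P_\lambda$ and $\E_\lambda$ to indicate the value of the shift in $\varphi=\eta+\lambda$.

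\begin{lemma}\label{lem-coupling}
Under $\P_0$, the subgraph induced by $\cO$ is stochastically dominated by $\mathcal L_{1/2,N}$.
\end{lemma}

\begin{proof}
As in \cite{DL18}, condition the current \eqref{eq-current} on the parities of all the $n_{xy}$. They become independent. An odd $n_{xy}$ is nonzero, and an even one vanishes with probability $1/\cosh(\eta_x\eta_y)$. So $\mathcal L_{1/2,N}$ dominates the graph in which, given $\eta$, the edges $xy$ of $B$ are present independently with probabilities $1-1/\cosh(\eta_x\eta_y)$.

Given $\eta$, toss four independent coins at each $x\in B$, one for each incident edge, with success probability $r(\eta_x)$. Keep an edge $xy$ of $B$ if both of its coins succeed. Edges are kept independently, with probabilities
$$r(\eta_x)r(\eta_y)\leq r(\min\{\eta_x,\eta_y\})\leq1-1/\cosh(\eta_x\eta_y)\,,$$
so the kept edges are dominated by $\mathcal L_{1/2,N}$. The set of vertices with four successes has the law of $\cO$, and every edge between two such vertices is kept.
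\end{proof}

The next lemma controls the sum in \eqref{eq-key}. Its proof is given after that of the theorem.

\begin{lemma}\label{lem-closed}
For all $0\leq\lambda\leq\log N$, all $O\subseteq B$ and all $y\in B\setminus O$, we have $\E_\lambda(\varphi_y^+\mid\cO=O)\leq C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-soup}]
The right side of \eqref{eq-key} is nonnegative, and $\nu$ is a function of $\cO$. Taking expectations and applying Lemma~\ref{lem-closed}, we find for $0\leq\lambda\leq\log N$ that
$$c\lambda\,\P_\lambda(\cE)\leq\E_\lambda Y+\E_\lambda\sum_{y\in B\setminus\cO}\nu(y)\,\E_\lambda(\varphi_y^+\mid\cO)\leq C\,.$$
We may therefore fix $\lambda=\lambda(\alpha,\beta)$, and then $N_0\geq\rme^\lambda$, so that $\P_\lambda(\cE^c)\geq1/2$ for all $N\geq N_0$.

It remains to remove the shift. By \eqref{eq-cov}, weighting the law of $\eta$ by $Z=\exp(\lambda X_B-\lambda^2\capa(B)/2)$ translates $\eta$ by $\lambda h_B$, which equals $\lambda$ on $B$. The event $\cE$ involves only vertices of $B$, so
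$$\tfrac14\leq\P_\lambda(\cE^c)^2=\big(\E_0 (Z\1_{\cE^c})\big)^2\leq\E_0(Z^2)\,\P_0(\cE^c)=\rme^{\lambda^2\capa(B)}\,\P_0(\cE^c)\,.$$
Since $\capa(B)\leq C$, we get $\P_0(\cE^c)\geq c$. Lemma~\ref{lem-coupling} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-closed}]
Put $g=G(y,y)$ and $\Lambda=T+20g$, where $T\geq0$ is a constant chosen in Step 2. By \eqref{eq-green}, for $N_0$ large we have $g\geq1$ and $\Lambda\geq\log N\geq\lambda$. Let $F=\prod_{x\in O}p(\varphi_x)$.

\medskip
\noindent{\bf Step 1: raise the boundary value from $\lambda$ to $\Lambda$.} Under $\P_\lambda$, the density of $\varphi$ on $\mathbb R^U$ is proportional to $\exp(-\frac12\langle\varphi,Q\varphi\rangle+\lambda\langle b,\varphi\rangle)$, where $b(x)\geq0$ is the number of neighbors of $x$ in $\partial V_N$. Let $\pi$ be the law of $\varphi$ under $\P_\Lambda$, weighted by $q(\varphi_y)F$ and normalized. The law of $\varphi$ under $\P_\lambda(\cdot\mid\cO=O)$ is then $\pi$ weighted by
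$$W=\rme^{-(\Lambda-\lambda)\langle b,\varphi\rangle}\prod_{x\in B\setminus(O\cup\{y\})}q(\varphi_x)\,,$$
which is a nonincreasing function of $\varphi$. The density of $\pi$ is a product of functions of one coordinate and of factors $\rme^{\varphi_x\varphi_z}$ with $x\sim z$, so it satisfies \eqref{eq-lattice}. Since $\pi$ has Gaussian tails, $W$ and $\varphi_y^+$ are square integrable. The FKG inequality and $F\leq1$ give
\begin{equation}\label{eq-fkg}
\E_\lambda(\varphi_y^+\mid\cO=O)=\frac{\pi(\varphi_y^+W)}{\pi(W)}\leq\pi(\varphi_y^+)\leq\frac{\E_\Lambda(\varphi_y^+q(\varphi_y))}{\E_\Lambda(q(\varphi_y)F)}\,.
\end{equation}

\medskip
\noindent{\bf Step 2: remove the factor $F$.} Under $\P_\Lambda$, condition on $\varphi_y=t$ with $t\geq T$. For $x\in B$ write $\ell_x=\frac1{2\pi}\log(1+|x-y|)$. By \eqref{eq-green} and $G\geq0$, the Gaussian variable $\varphi_x$ has conditional mean
$$\Lambda+(t-\Lambda)\frac{G(x,y)}{g}\geq T+20\,(g-G(x,y))\geq T+20\ell_x-C\,,$$
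and conditional variance at most $\var(\eta_x-\eta_y)\leq2\ell_x+C$. By \eqref{eq-q} we have $1-F\leq\sum_{x\in O}q(\varphi_x)\leq11\sum_{x\in O}\rme^{-\varphi_x}$. Since $19>6\pi$, it follows that
$$\E_\Lambda(1-F\mid\varphi_y=t)\leq C\sum_{x\in O}\rme^{-T-19\ell_x}\leq C\rme^{-T}\sum_{z\in\mathbb Z^2}(1+|z|)^{-3}\,,$$
where $C$ does not depend on $T$. We fix $T=T(\alpha,\beta)$ so that the right side is at most $1/2$. Then
\begin{equation}\label{eq-denominator}
\E_\Lambda(q(\varphi_y)F)\geq\tfrac12\,q(T+1)\,\P_\Lambda(T\leq\varphi_y\leq T+1)\,.
\end{equation}

\medskip
\noindent{\bf Step 3: a one-dimensional integral.} Under $\P_\Lambda$, the variable $\varphi_y-T$ has mean $20g$ and variance $g$, so its density at $s$ is proportional to $\exp(20s-s^2/(2g))$. This function is at most $\rme^{20s}$ on $\mathbb R$ and at least $1$ on $[0,1]$. Thus \eqref{eq-fkg} and \eqref{eq-denominator} yield
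$$\E_\lambda(\varphi_y^+\mid\cO=O)\leq\frac{2}{q(T+1)}\int_0^\infty t\,q(t)\,\rme^{20(t-T)}\,dt\,.$$
The right side depends only on $T$, and it is finite by the first bound in \eqref{eq-q}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL26}
Y.~Bi, Y.~Gao and X.~Li.
One-arm probabilities for the two-dimensional metric-graph and discrete Gaussian free field.
Preprint, arXiv:2603.25400, 2026.

\bibitem{DL18}
J.~Ding and L.~Li.
Chemical distances for percolation of planar Gaussian free fields and critical random walk loop soups.
\emph{Comm. Math. Phys.} 360:523--553, 2018.

\bibitem{DW20}
J.~Ding and M.~Wirth.
Percolation for level-sets of Gaussian free fields on metric graphs.
\emph{Ann. Probab.} 48:1411--1435, 2020.

\bibitem{DPR22}
A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez.
Cluster capacity functionals and isomorphism theorems for Gaussian free fields.
\emph{Probab. Theory Related Fields} 183:255--313, 2022.

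\bibitem{DMRR92}
F.~Dunlop, J.~Magnen, V.~Rivasseau and P.~Roche.
Pinning of an interface by a weak potential.
\emph{J. Stat. Phys.} 66:71--98, 1992.

\bibitem{GP26}
S.~Goswami and D.~Pal.
Critical level-set percolation on finite graphs and spectral gap.
Preprint, arXiv:2601.07802, 2026.

\bibitem{KR80}
S.~Karlin and Y.~Rinott.
Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions.
\emph{J. Multivariate Anal.} 10:467--498, 1980.

\bibitem{LL10}
G.~F.~Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction.}
Cambridge University Press, 2010.

\bibitem{LT07}
G.~F.~Lawler and J.~A.~Trujillo Ferreras.
Random walk loop soup.
\emph{Trans. Amer. Math. Soc.} 359:767--787, 2007.

\bibitem{LeJan11}
Y.~Le Jan.
\emph{Markov Paths, Loops and Fields.}
Lecture Notes in Mathematics 2026, Springer, 2011.

\bibitem{LW16}
T.~Lupu and W.~Werner.
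A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field.
\emph{Electron. Commun. Probab.} 21, paper no.~13, 2016.

\bibitem{LW18}
T.~Lupu and W.~Werner.
The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph.
\emph{Probab. Theory Related Fields} 171:775--818, 2018.

\bibitem{Preston74}
C.~J.~Preston.
A generalization of the FKG inequalities.
\emph{Comm. Math. Phys.} 36:233--241, 1974.

\bibitem{Sznitman15}
A.-S.~Sznitman.
Disconnection and level-set percolation for the Gaussian free field.
\emph{J. Math. Soc. Japan} 67:1801--1843, 2015.

\bibitem{Werner16}
W.~Werner.
On the spatial Markov property of soups of unoriented and oriented loops.
In \emph{S\'eminaire de Probabilit\'es XLVIII}, Lecture Notes in Mathematics 2168, pages 481--503. Springer, 2016.

\end{thebibliography}

\end{document}
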